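\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A uniform reduction on the hyperbolic plane]
{A uniform reduction for axisymmetric motion\\ on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle on the hyperbolic plane whose potential is a function
of one linear coordinate of Minkowski space. Santoprete, Scheurle and Walcher
reduced this system by invariant theory, treating elliptic, hyperbolic and
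parabolic symmetry separately. We give one elementary proof for all three
cases, by expanding the velocity in an orthogonal frame attached to the axis.
The same frame shows that the reducing map is a Hilbert map, also in the
parabolic case.
\end{abstract}
\maketitle

\section{Introduction}

We consider a particle on the hyperbolic plane $\HH$, realized as a sheet of a
hyperboloid in Minkowski space, with a potential of the form $U(\ip ax)$. The
system is symmetric under the rotations about the axis $a$. These are elliptic,
hyperbolic or parabolic as $a$ is timelike, spacelike or lightlike.

The main result of Santoprete, Scheurle and Walcher \cite{SSW} is the reduction
of this symmetry (Propositions 3.4, 3.9 and 3.15; we use the numbering of the
arXiv version). Its model is the reduction of the spherical pendulum by Cushman
and Bates \cite{CB}; see also \cite[Section 2.2]{CS}. The proof in \cite{SSW},
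which is the only one we know of, is carried out for each group in turn. It
starts from generators and relations for the invariants on $\R^6$, found by
computer algebra in the parabolic case. Images and brackets are then calculated
in coordinates, and in the hyperbolic case the fibers are identified by means of
theorems of Birkes and Luna.

We replace these steps by one observation. The gradient of $\ip ax$ on $\HH$
and the generator of the rotations are orthogonal and have the same length. In
this frame the equation of the reduced space is the theorem of Pythagoras, and
the expansion of the velocity inverts the reducing map, which gives its image
and its fibers together. Theorem \ref{main} contains the three propositions in
full, for arbitrary smooth potentials, and its proof uses no invariant theory.
Afterwards we derive the dynamical consequences, with a few corrections. The
Appendix, on which the main text does not depend, covers reduction on general
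Poisson varieties and determines the invariant algebra of the phase space. For
parabolic rotations the latter question was left aside in \cite{SSW}.

The reducing map and the reduced equations are due to \cite{SSW}. Our frame is,
up to scale, that of the classical polar, equidistant and horocyclic coordinates
(see e.g.\ \cite{PY}), and the use of one parameter for the three kinds of
rotation is customary in Cayley--Klein geometry \cite{HOS}.

\section{Preliminaries}

On $\R^3$ let $\ip uv=u_1v_1+u_2v_2-u_3v_3$, and define the cross product by
$\ip{u\times v}{w}=\det(u,v,w)$. The hyperbolic plane $\HH$ is given by
$\ip xx=-1$, $x_3>0$. Its tangent bundle $T\HH$ is the part $x_3>0$ of
\[
V=\{(x,y)\in\R^6;\ \ip xx=-1,\ \ip xy=0\}.
\]
The form is positive definite on each tangent plane $x^\perp$.

A function $F$ on $\R^6$ has the Hamiltonian vector field
$X_F=(\nabla^yF,-\nabla^xF)$, where gradients refer to $\ip\cdot\cdot$. The
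fields of the two constraints are proportional to $(0,x)$ and $(x,-y)$. Adding a
unique combination of these to $X_F$ gives a field $X_F^*$ tangent to $V$, and
the Dirac--Poisson bracket on $V$ is $\{E,F\}^*=DE\cdot X_F^*$; see
\cite[Appendix A]{CB}. The motion with Hamiltonian $H$ is the flow of $X_H^*$.

Up to scaling and a Lorentz transformation there are three axes $a$. In the
following table $\kappa=\ip aa$, and $I$ is the range of $\ip ax$ on $\HH$. The
last column is the equation of $\HH$ restricted to the plane $\ip ax=\rho$.
\[
\begin{array}{l|c|c|c|c|l}
 & a&\kappa&\ip ax& I&\text{level curve}\\ \hline
\text{elliptic}&-e_3&-1&x_3&[1,\infty)&x_1^2+x_2^2=\rho^2-1\\
\text{hyperbolic}&e_1&1&x_1&\R&x_3=(1+\rho^2+x_2^2)^{1/2}\\
\text{parabolic}&e_2+e_3&0&x_2-x_3&(-\infty,0)&x_2+x_3=-(1+x_1^2)/\rho
\end{array}
\]
Put
\[
q(\rho)=\rho^2+\kappa .
\]
Then $q>0$ on $I$, except at $\rho=1$ in the elliptic case, where the level
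curve is the point $e_3$.

The linear map $Nv=a\times v$ is skew, and satisfies $Na=0$ and
$N^2v=\kappa v-\ip av a$. Hence $N^3=\kappa N$, and
\begin{equation}\label{exp}
e^{sN}=\mathrm{Id}+S(s)N+C(s)N^2,
\end{equation}
where $(S,C)$ is $(\sin s,1-\cos s)$, $(\sinh s,\cosh s-1)$ or $(s,s^2/2)$, in
the order of the table. These maps form the group $G$ of rotations about $a$,
called $G_e$, $G_h$ and $G_p$ in \cite{SSW}. We let $N$ and $G$ act diagonally
on pairs $z=(x,y)$.

\begin{lemma}\label{frame}
{\em (a)} Let $\ip xx=-1$ and $\rho=\ip ax$. Then the vectors
\[
x,\qquad n=a+\rho x,\qquad m=Nx
\]
are mutually orthogonal, and $\ip nn=\ip mm=q(\rho)$.

\noindent{\em (b)} Each level curve of $\ip ax$ on $\HH$ is one orbit of $G$.
\end{lemma}

\begin{proof}
The vector $m=a\times x$ is orthogonal to $a$ and $x$. Moreover
$\ip xn=\rho-\rho=0$, $\ip nn=\ip an=q(\rho)$ and
$\ip mm=-\ip x{N^2x}=q(\rho)$. A level curve which is not a point is a connected
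smooth curve, by the table. It is preserved by $G$, and the generator $m$ has no
zero on it. So the orbits are open in the curve, and there is only one.
\end{proof}

\section{Axisymmetric potentials}

Let $U$ be smooth and $H=\frac12\ip yy+U(\ip ax)$. If $U$ is defined only on an
open subset of $\R$, as for a rational potential, then $\ip ax$ is restricted to
this subset in all statements about the motion.

\subsection{Reduction}
Define the $G$-invariant map
\[
\Gamma=(\gamma_1,\gamma_2,\gamma_3,\gamma_4):V\to\R^4,\qquad
(x,y)\mapsto\bigl(\ip ax,\ \ip ay,\ \ip yy,\ \ip{Nx}y\bigr).
\]
This is the map of \cite{SSW}, up to the sign of $\gamma_4$, which affects none
of the statements. In this section inverse images are taken in $T\HH$.

\begin{theorem}\label{main}
{\em (a)} In the elliptic case $z_0=(e_3,0)$ is fixed by $G$. With this one
exception, $G$ acts freely on $T\HH$, and each orbit is an ellipse, a hyperbola
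branch or a parabola, according to the type of $G$, in an affine plane of
$\R^6$.

\noindent{\em (b)} $\Gamma(V)$ lies in the variety $Y\subseteq\R^4$ with
equation
\[
w_2^2+w_4^2=q(w_1)\,w_3 .
\]
{\em (c)} One has $\Gamma(T\HH)=\{w\in Y;\ w_1\in I,\ w_3\geq0\}$. This set is
Zariski-dense in $Y$, and the inverse image of each of its points is one orbit.

\noindent{\em (d)} There is a unique Poisson bracket on $\R[Y]$ such that
$\{\phi,\psi\}'\circ\Gamma=\{\phi\circ\Gamma,\psi\circ\Gamma\}^*$. It is given by
\[
\{w_1,w_2\}'=q(w_1),\quad \{w_2,w_3\}'=2w_1w_3,\quad
\{w_3,w_1\}'=-2w_2,\quad \{w_i,w_4\}'=0 .
\]
{\em (e)} $\Gamma$ carries the motion to the Hamiltonian system of
$h=\frac12w_3+U(w_1)$ on $Y$. This consists of $\dot w_4=0$ and
\begin{equation}\label{red}
\dot w_1=w_2,\qquad \dot w_2=w_1w_3-q(w_1)U'(w_1),\qquad
\dot w_3=-2w_2U'(w_1),
\end{equation}
and it conserves $h$ and $w_4$.
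\end{theorem}

\begin{proof}
Let $z=(x,y)$, $w=\Gamma(z)$ and $q=q(w_1)$.

(a) By \eqref{exp} the orbit is $z+S\,Nz+C\,N^2z$. The pair $(S,C)$ determines
the group element and traces a conic of the stated type. So it suffices that
$Nz$ and $N^2z$ be independent. If $q\neq0$, then $Nx$ is nonzero and orthogonal
to $x$, whereas $\ip{N^2x}x=-q\neq0$. If $q=0$, then $x=e_3=-a$, and $N$ turns
$y$ through a right angle. Thus only $z_0$ is exceptional.

(b), (c) Fix $x$, and note that $w_2=\ip ny$ and $w_4=\ip my$. If $q>0$, then by
Lemma \ref{frame}(a) the vectors $n,m$ are an orthogonal basis of $x^\perp$, and
\begin{equation}\label{key}
y=\frac{w_2\,n+w_4\,m}{q},\qquad w_3=\frac{w_2^2+w_4^2}{q}.
\end{equation}
Hence $\Gamma$ maps the tangent plane at $x$ bijectively onto the slice
$w_1=\ip ax$ of $Y$. If $q=0$, then $n=m=0$ and $\Gamma(z)=(w_1,0,\ip yy,0)$. Now
the tangent plane is mapped onto the part $w_3\geq0$ of the slice, and the fibers
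$\ip yy=w_3$ are orbits of the elliptic rotations. Since $w_1$ ranges over $I$
and determines $x\in\HH$ up to $G$, by Lemma \ref{frame}(b), this proves (b) and
gives the image and the fibers.

For density, take a polynomial that vanishes on the image. Modulo the equation
of $Y$ it equals $P_0+P_1w_4$ with $P_0,P_1\in\R[w_1,w_2,w_3]$. Over the open set
where $w_1$ is interior to $I$ and $q(w_1)w_3>w_2^2$, two values of $w_4$ occur
in the image. Therefore $P_0=P_1=0$.

(d) The unconstrained fields of $\gamma_1,\gamma_3,\gamma_4$ are $(0,-a)$,
$(2y,0)$ and $Nz$. Adding multiples of $(0,x)$ makes them tangent to $V$:
\[
X^*_{\gamma_1}=(0,-n),\qquad X^*_{\gamma_3}=(2y,2\gamma_3x),\qquad
X^*_{\gamma_4}=Nz .
\]
Differentiation along the first two gives
\[
\{\gamma_2,\gamma_1\}^*=-\ip an=-q(\gamma_1),\qquad
\{\gamma_1,\gamma_3\}^*=2\gamma_2,\qquad
\{\gamma_2,\gamma_3\}^*=2\gamma_1\gamma_3,
\]
and $\{\gamma_i,\gamma_4\}^*=0$ because $\gamma_i$ is invariant. So the algebra
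$\R[\gamma_1,\dots,\gamma_4]$ is closed under the bracket. By density,
$\phi\mapsto\phi\circ\Gamma$ is an isomorphism from $\R[Y]$ onto this algebra,
and it transports the bracket to $\R[Y]$.

(e) Insert the brackets into
$\dot\gamma_i=\frac12\{\gamma_i,\gamma_3\}^*
+U'(\gamma_1)\{\gamma_i,\gamma_1\}^*$. Finally,
$\dot h=\frac12\dot w_3+U'(w_1)\dot w_1=0$.
\end{proof}

On $Y$ the inequality $w_3\geq0$ is automatic where $q(w_1)>0$. Thus the image
is $Y$ in the hyperbolic case and $Y\cap\{w_1<0\}$ in the parabolic case. In the
elliptic case it is $Y\cap\{w_1>1\}$ together with the half-line $(1,0,w_3,0)$,
$w_3\geq0$. These are the sets found in \cite{SSW}, where the points
$(w_1,0,0,0)$ of the elliptic image are listed separately.

Now let $\widetilde\Gamma=(\gamma_1,\gamma_2,\gamma_3)$ and
$K=q(w_1)w_3-w_2^2$. Since $Y$ is given by $w_4^2=K$, part (c) has the following
consequence.

\begin{corollary}\label{three}
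The image of $T\HH$ under $\widetilde\Gamma$ is
\[
Z=\{w\in\R^3;\ w_1\in I,\ w_3\geq0,\ K(w)\geq0\}.
\]
Over $w\in Z$ lie two orbits if $K(w)>0$, and one orbit if $K(w)=0$.
\end{corollary}

\subsection{Dynamics}
The reduced system and the reconstruction can also be treated for the three
groups at once, by standard arguments. The cross product form of \eqref{red}
used below is that of Nambu \cite{Nambu}.

\begin{proposition}\label{dyn}
{\em (a)} The set $Z$ is invariant for \eqref{red}. The stationary points in $Z$
are the points $(\rho,0,\sigma)$ with
\[
\rho\in I,\qquad \sigma\geq0,\qquad \rho\sigma=q(\rho)U'(\rho).
\]
Over such a point lies one orbit of equilibria if $\sigma=0$. If $\sigma>0$,
there are two orbits, and each is a trajectory of the motion.

\noindent{\em (b)} With its stationary points removed, a level set $K=c_1$,
$h=c_2$ is a one-dimensional submanifold of $\R^3$. Its components, circles or
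lines, are trajectories. The limit sets of the lines consist of stationary
points.

\noindent{\em (c)} Let $T\subseteq Z$ be one of these trajectories, and
$j^2=c_1$. Then $M=\Gamma^{-1}(T\times\{j\})$ is an invariant surface without
equilibria, diffeomorphic to $G\times T$. Thus it is a torus or a cylinder in the
elliptic case, and an unbounded cylinder or plane in the other cases.
\end{proposition}

\begin{proof}
(a) A solution through a point of $Z$ is locally the image of a motion, and so
stays in $Z$ for a while. The set $Z$ is closed, apart from the limit points
$(0,0,\sigma)$ in the parabolic case, and these are stationary. Hence $Z$ is
invariant. The stationary points are read off from \eqref{red}. We have
\[
X_H^*=\bigl(y,\ \gamma_3x-U'(\gamma_1)\,n\bigr).
\]
If $\sigma=0$, this vanishes, because $y=0$ and $\ip nn U'(\rho)=0$. If
$\sigma>0$, then $q(\rho)>0$, since $q(\rho)=0$ would give $\rho=1$ and
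$\sigma=0$. So $K>0$ and there are two orbits. By Theorem \ref{main} each is a
connected invariant curve, and $X_H^*\neq0$ on it since $y\neq0$.

(b) The right-hand side of \eqref{red} is the Euclidean cross product of the
Euclidean gradients
\[
\nabla h=(U'(w_1),0,\tfrac12),\qquad \nabla K=(2w_1w_3,-2w_2,q(w_1)).
\]
So at its nonstationary points the level set is a smooth curve with a nonzero
tangent field, and each component is a trajectory. A nonstationary limit point
of a trajectory lies in the same component. This is impossible for an embedded
line, which is traversed monotonically from end to end.

(c) By (b), $M$ is an invariant open subset of a level set of $(H,\gamma_4)$. On
$M$ the map $D\Gamma$ annihilates $X^*_{\gamma_4}\neq0$ but not $X_H^*$. The two
fields are therefore independent, and $M$ is a surface without equilibria.

The solution which traces $T$ lifts locally to motions in $M$. By Theorem
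\ref{main}(c), overlapping lifts differ by a fixed element of $G$, so they can be
joined to a lift $z(t)$ on the whole time interval. If $T$ has minimal period
$\tau$, then $z(t+\tau)=e^{\theta N}z(t)$ for some $\theta$, and we replace
$z(t)$ by the $\tau$-periodic curve $e^{-t\theta N/\tau}z(t)$. In either case we
obtain a smooth section $\xi:T\to M$. The immersion $(g,w)\mapsto g\,\xi(w)$ from
$G\times T$ to $M$ is bijective by Theorem \ref{main}(a),(c), hence a
diffeomorphism.
\end{proof}

\begin{remark}
Proposition \ref{dyn} corresponds to Propositions 3.6, 3.11 and 3.18 of
\cite{SSW}, with the following corrections.

(a) Where $K>0$, the inverse image of a point or a trajectory under
$\widetilde\Gamma$ always has two components, one for each sign of $j$.

(b) In the hyperbolic case a stationary point $(0,0,\sigma)$ with $\sigma>0$
lifts to motions of speed $\sqrt\sigma$, not to equilibria. Also, a cylinder
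requires $T$ to be periodic; a bounded homoclinic trajectory gives a plane.

(c) In the elliptic case the set $K=0$ in $Z$ is larger than the half-line
$w_1=1$. Indeed, $\gamma_4=0$ means that a rotation achieves $x_2=y_2=0$. So the
level set $\gamma_4=0$, $H=c_2$ is obtained by rotating the points
\[
x=(\sinh r,0,\cosh r),\quad y=p\,(\cosh r,0,\sinh r),\qquad
\tfrac12p^2+U(\cosh r)=c_2 .
\]
It contains $z_0$ only if $c_2=U(1)$.
\end{remark}

\begin{example}
For a linear potential $U(w_1)=cw_1$, $c\neq0$, the level sets are the plane
cubics
\[
w_3=2(c_2-cw_1),\qquad w_2^2=2(c_2-cw_1)(w_1^2+\kappa)-c_1 .
\]
The stationary points in $Z$ are $(\rho,0,c\,q(\rho)/\rho)$ with $\rho\in I$ and
$c\rho>0$, together with $(1,0,0)$ in the elliptic case. If $c\rho>0$ throughout
$I$, that is, for $c>0$ in the elliptic case and $c<0$ in the parabolic case,
then $w_3\geq0$ forces every trajectory in $Z$ to be bounded.
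\end{example}

\appendix
\section{Poisson varieties and Hilbert maps}

The last step in the proof of Theorem \ref{main}(d) also gives the general
reduction statement \cite[Proposition A.5]{SSW}. It rests on the familiar fact
that invariants form a Poisson subalgebra; see e.g.\ \cite{Etingof}.

\begin{proposition}
Let $W$ be an affine Poisson variety over $\mathbb K=\R$ or $\C$, and let a group
$G$ act on $W$ by Poisson automorphisms. Suppose that the entries of
$\Gamma=(\gamma_1,\dots,\gamma_r)$ generate $\mathbb K[W]^G$, and let $Y$ be the
Zariski closure of $\Gamma(W)$. Then $Y$ has a unique Poisson bracket with
\[
\{\phi,\psi\}'\circ\Gamma=\{\phi\circ\Gamma,\psi\circ\Gamma\}.
\]
The map $\Gamma$ carries the Hamiltonian field of $\psi\circ\Gamma$ to that of
$\psi$. If $\psi\circ\Gamma$ is a Casimir, then so is $\psi$.
\end{proposition}

\begin{proof}
The homomorphism $\phi\mapsto\phi\circ\Gamma$ from $\mathbb K[Y]$ to the Poisson
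algebra $\mathbb K[W]^G$ is surjective by hypothesis and injective by density.
Transport the bracket along it. The other assertions follow from the displayed
identity, with the coordinate functions in place of $\phi$.
\end{proof}

Here the Hamiltonian function is invariant, and the equivariant Hamiltonian
fields of \cite{SSW} have to be understood in this sense. For instance, in the
symplectic $(u,v)$-plane the field of $u$ commutes with translations in $u$. It
descends to a nonzero field on the $v$-line, where every bracket vanishes.

We return to the notation of Sections 2 and 3 and show that $\Gamma$ is a Hilbert
map. For elliptic and hyperbolic rotations this is due to
\cite[Lemmas 3.3 and 3.8]{SSW}.

\begin{proposition}
In all three cases $\gamma_1,\dots,\gamma_4$ generate $\R[V]^G$.
\end{proposition}

\begin{proof}
Let $f$ be a polynomial whose restriction to $V$ is invariant. The complex
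solutions of the equations of $V$ form a connected complex manifold $V_\C$, a
vector bundle over a smooth quadric, with real form $V$. By the identity theorem,
$Df(z)\,Nz=0$ holds on $V_\C$.

Lemma \ref{frame}(a) and \eqref{key} remain valid over $\C$ when
$q=q(w_1)\neq0$. They identify a complex fiber of $\Gamma$ with the conic
$\ip xx=-1$, $\ip ax=w_1$. This conic is nondegenerate, hence connected, and $Nx$
has no zero on it. So $f$ is constant on the fiber, with a value
$\varphi(w_1,w_2,w_4)$.

Choose $\nu$ with $\ip\nu\nu=0$ and $\ip a\nu=1$. Then $N\nu$ is orthogonal to
$a$ and $\nu$, and $\ip{N\nu}{N\nu}=1$. Put $\zeta_\pm=w_2\pm iw_4$ and, for
either sign,
\[
x=w_1\nu\pm iN\nu,\qquad y=\pm iw_4\,\nu+\frac{\zeta_\mp}{q}\,(a+w_1x).
\]
One has $\ip xx=-1$, $\ip ax=w_1$, $\ip x\nu=0$ and $\ip{Nx}\nu=\mp i$. Hence
$\ip xy=0$, $\ip ay=w_2$ and $\ip{Nx}y=w_4$, so $(x,y)$ lies in the fiber.
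Evaluating $f$ at these two points shows that $\varphi$ is a polynomial in
$w_1,\zeta_+,\zeta_-/q$, and also in $w_1,\zeta_-,\zeta_+/q$. Therefore
\[
\varphi=\sum_{k,l\geq0}c_{kl}(w_1)\,\zeta_+^k\zeta_-^l,
\]
where $q^lc_{kl}$ and $q^kc_{kl}$ are both polynomials. Let $r=\min(k,l)$. As
$\zeta_+\zeta_-=qw_3$, the term with indices $k,l$ equals
$(q^rc_{kl})\,w_3^r\,\zeta_+^{k-r}\zeta_-^{l-r}$, which is a polynomial in
$w_1,\dots,w_4$. Thus $f=P\circ\Gamma$ for a complex polynomial $P$, first where
$q\neq0$ and then on all of $V$ by continuity. Taking real parts completes the
proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CB} R.~H. Cushman and L.~M. Bates,
\emph{Global Aspects of Classical Integrable Systems}.
Birkh\"auser, Basel, 1997.

\bibitem{CS} R. Cushman and J. \'Sniatycki,
\emph{Classical and quantum spherical pendulum}.
arXiv:1603.00966.

\bibitem{Etingof} P. Etingof,
\emph{Lectures on Calogero--Moser systems}.
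arXiv:math/0606233.

\bibitem{HOS} F.~J. Herranz, R. Ortega and M. Santander,
\emph{Trigonometry of spacetimes: a new self-dual approach to a
curvature/signature (in)dependent trigonometry}.
arXiv:math-ph/9910041.

\bibitem{Nambu} Y. Nambu,
\emph{Generalized Hamiltonian dynamics}.
Phys. Rev. D \textbf{7} (1973), 2405--2412.

\bibitem{PY} G.~S. Pogosyan and A. Yakhno,
\emph{Lie algebra contractions and separation of variables on two-dimensional
hyperboloids. Coordinate systems}.
arXiv:1510.03785.

\bibitem{SSW} M. Santoprete, J. Scheurle and S. Walcher,
\emph{Motion in a symmetric potential on the hyperbolic plane}.
Canad. J. Math. \textbf{67} (2015), 450--480; arXiv:1305.3788.

\end{thebibliography}
\end{document}
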